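\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
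\DeclareMathOperator{\aconv}{aconv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Norm equalities for operators up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B20, 46B03. Secondary: 46B04.}
\keywords{Daugavet property; operator norm; equivalent norm}

\begin{abstract}
Kadets, Mart\'{\i}n and Mer\'{\i} showed that the natural norm
equalities for rank-one operators amount to the Daugavet property,
except for the weaker equalities $\|\Id+\omega T\|=\|\Id+T\|$ with
$|\omega|=1$, $\omega\neq1$. We prove that a separable Banach space
satisfying one of these has an equivalent norm with the Daugavet
property. Conversely, on a separable space with the Daugavet property,
every closed group of unimodular scalars is the exact set of valid
$\omega$ for some equivalent norm. So the exceptional equalities define
infinitely many isometric properties, which answers a question of those
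authors, but only one isomorphic class of separable spaces. In every
Banach space they extend from rank-one operators to all operators which
fix no copy of $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which separable Banach spaces can be
renormed so that all rank-one operators satisfy a given norm equality.
For every non-trivial equality that we consider, the answer is the
same.

The model for such equalities is the \emph{Daugavet equation}
\[
\|\Id+T\|=1+\|T\|,
\]
proved for compact operators on $C[0,1]$ in \cite{Dau}. A Banach space
has the \emph{Daugavet property} \cite{KSSW} when its rank-one operators
satisfy this equation. Much of the interest of the property lies in
consequences which survive renorming. Such a space contains $\ell_1$ and
fails the Radon--Nikod\'ym property \cite{KSSW}. It is not even strongly
regular, and it does not embed into an unconditional sum of spaces
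without copies of $\ell_1$ \cite{Shv}.

Kadets, Mart\'{\i}n and Mer\'{\i} \cite{KMM} asked whether other norm
equalities give rise to other properties of this kind. They studied the
equalities $\|g(T)\|=f(\|T\|)$ and $\|\Id+g(T)\|=f(\|g(T)\|)$ for entire
functions $g$. Under mild assumptions each of them is trivial, or forces
the Daugavet property, or forces
\begin{equation}\label{eq:omega}
\|\Id+\omega\,T\|=\|\Id+T\|\qquad\text{for every rank-one }T
\end{equation}
with some $\omega\neq1$ of modulus one. We write $G(X)$ for the set of
unimodular scalars $\omega$ for which \eqref{eq:omega} holds on $X$. It
is a closed subgroup of the group $\T$ of all unimodular scalars, and it
equals $\T$ when $X$ has the Daugavet property. It is shown in
\cite{KMM} that $C[0,1]\oplus_2C[0,1]$ has group $\T$ and fails the
Daugavet property, and that a space with non-trivial group is not
Asplund and fails the Radon--Nikod\'ym property.

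This left the nature of the new properties undecided. The question
whether different non-trivial groups give equivalent properties is
raised in \cite[\S5]{KMM}. Moreover, the example above is isomorphic to
$C[0,1]$, so it does not tell whether \eqref{eq:omega} reaches any new
isomorphic type. As far as we know, it was not even known whether
\eqref{eq:omega} forces a copy of $\ell_1$.

Our main result, Theorem~\ref{th:main}, settles these matters. It says
that the following are equivalent for a separable real or complex Banach
space $X$:
\begin{enumerate}
\item[(i)] some equivalent norm on $X$ satisfies \eqref{eq:omega} with
some $\omega\neq1$;
\item[(ii)] some equivalent norm on $X$ has the Daugavet property;
\item[(iii)] every closed subgroup of $\T$ is the group of some
equivalent norm on $X$.
\end{enumerate}

The proof is arranged as follows. In section~\ref{sec:weak} we show
that, for $\omega\in G(X)$, any value $f(y)$ of the duality can be
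rotated by $\omega$ by moving $y$ and $f$ inside arbitrarily small weak
and weak$^*$ neighbourhoods. It follows that \eqref{eq:omega} extends to
all operators which fix no copy of $\ell_1$. In section~\ref{sec:daugavet}
we use the rotations to build a norm with the Daugavet property. The
difficulty is that a rotation can do nothing to a pair with $f(y)=0$,
whereas the Daugavet property needs an oscillation at every pair. We
therefore work with averages, and arrange that only a small proportion
of the pairs of summands is ever lost. Section~\ref{sec:groups} produces
the norms with a prescribed group. In section~\ref{sec:consequences} we
apply all this to the equalities of \cite{KMM} and, for real spaces, to
arbitrary linear relations between the norms $\|\Id+\lambda T\|$. We
also show there that a space with non-trivial group, separable or not,
shares all the isomorphic restrictions listed above. We do not know
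whether the renorming theorem itself holds without separability.

Let us close with some related work. The real equalities
$\|\Id\pm T^2\|=1+\|T^2\|$, also left open in \cite{KMM}, were studied
by Oikhberg \cite{Oik}, and Langemets \cite{Lan} recently proved that in
dimension greater than one each of them is equivalent to the Daugavet
property. The closest renorming results that we know start from a
subspace which already has the Daugavet property. Such are the renorming
theorem for pairs of spaces in \cite{KSSW}, and the fact that separable
spaces containing $C[0,1]$ can be renormed with the Daugavet property,
which fails without separability by a result of Hamad \cite{Ham}. Our
theorem on operators fixing no copy of $\ell_1$ is the analogue of a
theorem of Shvidkoy \cite{Shv} for the Daugavet equation. We also follow
his idea of passing from slices to weakly open sets by treating the
slices of a convex combination one at a time.

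\section{Preliminaries}

All Banach spaces are non-zero, over $\K=\R$ or $\C$. The closed unit
ball of $\K$ is $\D$, and $B_X$, $S_X$ are the closed unit ball and the
unit sphere of $X$. The operator $y\mapsto x^*(y)x$ is denoted by
$x^*\otimes x$. For $x^*\in X^*$, $x\in X$ and $\alpha>0$ we consider
the slices
\begin{align*}
S(x^*,\alpha)&=\{y\in B_X:\re x^*(y)>\|x^*\|-\alpha\},\\
S^*(x,\alpha)&=\{f\in B_{X^*}:\re f(x)>\|x\|-\alpha\}.
\end{align*}
We do not normalize $x^*$ and $x$, so every slice can be written with
any prescribed $\alpha$. Neighbourhoods and open sets in $B_X$ refer to
the relative weak topology, and those in $B_{X^*}$ to the relative
weak$^*$ topology. We use three standard facts.

\begin{enumerate}
\item[(F1)] (Bourgain's lemma, see \cite[Lemma~II.1]{GGMS}.) Every
non-empty open subset of $B_X$ contains a convex combination of slices
$S(x_i^*,\alpha_i)$. Every non-empty open subset of $B_{X^*}$ contains a
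convex combination of slices $S^*(x_j,\alpha_j)$.
\item[(F2)] (\v{S}mulyan's argument.) If the function
$s\mapsto\|x^*+su^*\|$ of a real variable is differentiable at $0$, then
the oscillation of $\re u^*$ on $S(x^*,\alpha)$ tends to $0$ with
$\alpha$. This follows from
$s\re u^*(y)\leq\|x^*+su^*\|-\|x^*\|+\alpha$, applied to small $s$ of
both signs. The same holds for the slices $S^*(x,\alpha)$.
\item[(F3)] (Rosenthal \cite{Ros}, Dor \cite{Dor}.) A bounded sequence
without weakly Cauchy subsequences has a subsequence equivalent to the
unit vector basis of $\ell_1$.
\end{enumerate}

The next observation is taken from \cite[\S4]{KMM}.

\begin{remark}\label{rem:onesided}
{\slshape Let $\omega\in\T$. If $\|\Id+\omega T\|\geq\|\Id+T\|$ for all
$T$ in a class of operators stable under scalar multiples, then equality
holds in that class.\ } Indeed, the sequence $\|\Id+\omega^nT\|$,
$n\geq0$, is non-decreasing, and its first term is one of its cluster
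points.
\end{remark}

It gives a way to check that $\omega\in G(X)$ without using operators.

\begin{lemma}\label{lem:criterion}
Let $\omega\in\T$, and let $D\subset X$ be a set whose positive
multiples are dense in $X$. Suppose that for all $y,u\in D$ and $\eps>0$
there is a finite set $Z\subset X$ with $\dist(y,\conv Z)<\eps$ such
that, for all $z\in Z$ and $\lambda\in\K$,
\begin{equation}\label{eq:criterion}
\|z\|\leq\|y\|+\eps,\qquad
\|z+\omega\lambda u\|\geq\|y+\lambda u\|-\eps(1+|\lambda|).
\end{equation}
Then $\omega\in G(X)$.
\end{lemma}

\begin{proof}
Let $T=u^*\otimes u$ with $u\in D$, and let $y\in D$. By convexity, some
$z\in Z$ satisfies $\|y+Tz\|\geq\|y+Ty\|-\eps\|T\|$. We use
\eqref{eq:criterion} with $\lambda=u^*(z)$ and let $\eps\to0$, which
gives $\|\Id+\omega T\|\,\|y\|\geq\|y+Ty\|$. By density,
$\|\Id+\omega T\|\geq\|\Id+T\|$ for all rank-one $T$, and
Remark~\ref{rem:onesided} applies.
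\end{proof}

\section{The equality $\|\Id+\omega T\|=\|\Id+T\|$ and the weak topology}
\label{sec:weak}

Our goal in this section is to turn \eqref{eq:omega} into a statement
about weak neighbourhoods. The first step is to show that the symmetry
survives when arbitrary linear terms are added to the duality.

\begin{lemma}\label{lem:linear}
Let $\omega\in G(X)$, $u\in X$ and $u^*\in X^*$. The function
\[
N(a)=\sup\bigl\{\re\bigl(a f(y)+u^*(y)+f(u)\bigr):
y\in B_X,\ f\in B_{X^*}\bigr\}
\]
satisfies $N(\omega a)=N(a)$ for every $a\in\K$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|a|=1$. For $x^*\in X^*$ and $x\in X$
put
\[
R_a(x^*,x)=\inf_{\alpha>0}\ \sup\{\re af(y):
y\in S(x^*,\alpha),\ f\in S^*(x,\alpha)\}.
\]
We claim that
\begin{equation}\label{eq:thin}
R_{\omega a}(x^*,x)=R_a(x^*,x).
\end{equation}
If $x^*=0$ or $x=0$, one of the slices is the whole ball and the claim
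is clear. Otherwise we may assume that $\|x^*\|=\|x\|=1$. Let
$T=x^*\otimes x$ and $t>3$. Then
\[
\|a\Id+tT\|=\sup_{y\in B_X,\,f\in B_{X^*}}
\re\bigl(af(y)+t\,x^*(y)f(x)\bigr)\geq t+R_a(x^*,x)\geq t-1.
\]
Replacing $(y,f)$ by $(\xi y,\overline\xi f)$ with $\xi\in\T$, we may
restrict the supremum to pairs with $x^*(y)\geq0$. Such a pair gives a
value greater than $t-2$ only if $y\in S(x^*,3/t)$ and $f\in S^*(x,3/t)$.
Therefore
\[
R_a(x^*,x)=\lim_{t\to\infty}\bigl(\|a\Id+tT\|-t\bigr),
\]
and \eqref{eq:thin} follows from \eqref{eq:omega}.

Write $\Phi(y,f)$ for the expression under the supremum defining $N(a)$.
Fix $0<\eps<1$ and a pair with $\Phi(y_0,f_0)>N(a)-\eps$. A convex
function on $\R$ is differentiable on a dense set. So, by (F2), there
are $s\in\R$ with $|s|\,\|u^*\|<\eps$ and $0<\beta<1$ such that, for
\[
x_0^*=af_0+(1+s)u^*,
\]
the oscillation of $\re u^*$ on $S(x_0^*,4\beta)$ is less than $\eps$.
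Take $y_1\in S(x_0^*,\beta\eps)$. Then
$\Phi(y_1,f_0)>\Phi(y_0,f_0)-3\eps$. In the same way, there are
$s'\in\R$ with $|s'|\,\|u\|<\eps$ and $\delta>0$ such that, for
\[
x=ay_1+(1+s')u,
\]
the oscillation of $f\mapsto\re f(u)$ on $S^*(x,\delta)$ is less than
$\eps$. Take $f_1\in B_{X^*}$ with $f_1(x)=\|x\|$. Then
\[
\Phi(y_1,f_1)\geq\Phi(y_1,f_0)-2\eps>N(a)-6\eps.
\]

Now let $x^*=x_0^*+\beta af_1$. Every $y\in S(x^*,\beta\eps)$ satisfies
$\re x^*(y)>\re x^*(y_1)-\beta\eps$. Since
$y_1\in S(x_0^*,\beta\eps)$, this implies
\[
y\in S(x_0^*,4\beta)\qquad\text{and}\qquad
\re af_1(y)>\re af_1(y_1)-2\eps.
\]
As $f_1$ lies in all the slices $S^*(x,\alpha)$, we get
$R_a(x^*,x)\geq\re af_1(y_1)-2\eps$. By \eqref{eq:thin}, there are
$y\in S(x^*,\beta\eps)$ and $f\in S^*(x,\delta)$ with
\[
\re\omega af(y)>\re af_1(y_1)-3\eps.
\]
Also $\re u^*(y)>\re u^*(y_1)-\eps$ and $\re f(u)>\re f_1(u)-\eps$.
Adding these inequalities gives
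$N(\omega a)>\Phi(y_1,f_1)-5\eps>N(a)-11\eps$. Hence
$N(\omega a)\geq N(a)$. The reverse inequality follows because
$\overline\omega\in G(X)$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\omega\in G(X)$ and $a\in\T$, and let $U\subset B_X$ and
$V\subset B_{X^*}$ be non-empty and open. Then
\[
\sup_{y\in U,\,f\in V}\re\omega af(y)=\sup_{y\in U,\,f\in V}\re af(y).
\]
\end{lemma}

\begin{proof}
Again it suffices to prove one inequality. Let $y_0\in U$, $f_0\in V$
and $-2<r<r'<\re af_0(y_0)$. By (F1), the set
$\{y\in U:\re af_0(y)>r'\}$ contains a convex combination
$\sum_ip_iS(u_i^*,3)$. Choose $y_i\in B_X$ with
\[
\sum_i\bigl(\|u_i^*\|-\re u_i^*(y_i)\bigr)<r'-r,
\]
and put $y=\sum_ip_iy_i$. The open set $\{f\in V:\re af(y)>r'\}$
contains $f_0$, so it contains a convex combination
$\sum_jq_jS^*(u_j,3)$. Choose $f_j\in B_{X^*}$ with $f_j(u_j)=\|u_j\|$.

For a scalar matrix $(a_{ij})$, let $\Psi(a_{ij})$ be the supremum of
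\begin{equation}\label{eq:Psi}
\re\sum_{i,j}a_{ij}g_j(z_i)
-\sum_i\bigl(\|u_i^*\|-\re u_i^*(z_i)\bigr)
-\sum_j\bigl(\|u_j\|-\re g_j(u_j)\bigr)
\end{equation}
over all $z_i\in B_X$ and $g_j\in B_{X^*}$. If all the variables except
one $z_i$ and one $g_j$ are fixed, \eqref{eq:Psi} is a constant plus an
expression as in Lemma~\ref{lem:linear}. Thus $\Psi$ does not change
when a single entry of the matrix is multiplied by $\omega$, and
consequently
\[
\Psi(\omega ap_iq_j)=\Psi(ap_iq_j)>r,
\]
the last inequality being witnessed by the $y_i$ and $f_j$. Take $z_i$
and $g_j$ for which \eqref{eq:Psi} exceeds $r$ with the matrix
$(\omega ap_iq_j)$. The first term is at most $1$, so each of the
non-negative subtracted terms is less than $3$. Hence
$z=\sum_ip_iz_i\in U$ and $g=\sum_jq_jg_j\in V$, and
$\re\omega ag(z)>r$.
\end{proof}

We can now rotate the entries of a finite matrix of values $f_j(y_i)$
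independently of one another.

\begin{prop}\label{prop:matrix}
Let $y_1,\dots,y_m\in B_X$ and $f_1,\dots,f_n\in B_{X^*}$ have open
neighbourhoods $U_i$ and $V_j$. Let $\omega_{ij}\in G(X)$ and $\eps>0$.
Then there are $z_i\in U_i$ and $g_j\in V_j$ such that
\[
|g_j(z_i)-\omega_{ij}f_j(y_i)|<\eps\qquad(i\leq m,\ j\leq n).
\]
\end{prop}

\begin{proof}
Suppose first that $m=n=1$, and drop the indices. We may assume that $U$
is convex. We average many vectors, each chosen to correct the error
accumulated so far, as in Blackwell's approachability theorem
\cite{Bla}. Fix $L\in\N$ and put $\delta=1/(4L)$, $w=\omega f(y)$ and
$g_0=f$. Suppose that $z_l\in U$ and $g_l\in V$ have been chosen for
$1\leq l<k\leq L$, and write $e_l=g_l(z_l)-w$ and
$s_{k-1}=e_1+\dots+e_{k-1}$. Let $V^{(k)}$ be the open set of those
$g\in V$ for which
\[
|g(y)-f(y)|<\delta,\qquad |g(z_l)-g_l(z_l)|<\delta\quad(1\leq l<k).
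\]
By induction it contains $g_{k-1}$. Take $a\in\T$ with
$\overline{s_{k-1}}=-a|s_{k-1}|$. Since
$\re\omega ag_{k-1}(y)>\re aw-\delta$, Lemma~\ref{lem:open} gives
$z_k\in U$ and $g_k\in V^{(k)}$ with $\re ae_k>-\delta$. As
$|e_l|\leq2$,
\[
|s_k|^2\leq|s_{k-1}|^2+2\delta|s_{k-1}|+4\leq|s_{k-1}|^2+5.
\]
So $z=\frac1L\sum_kz_k\in U$ satisfies
$|g_L(z)-w|\leq\sqrt{5/L}+\delta$, which is less than $\eps$ for large
$L$.

In general we treat the $mn$ entries in succession. At the turn of
$(i,j)$, we apply the case just proved to the current $i$-th vector and
$j$-th functional, with tolerance $\eps/(mn)$. We take neighbourhoods
inside $U_i$ and $V_j$ so small that every other entry of the current
matrix changes by less than $\eps/(mn)$.
\end{proof}

\begin{theorem}\label{th:ell1}
For a Banach space $X$ and $\omega\in\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega\in G(X)$.
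\item[(ii)] For all $y,u\in S_X$ and $\eps>0$ there is a finite set
$Z\subset B_X$ with $\dist(y,\conv Z)<\eps$ which satisfies
\eqref{eq:criterion}.
\item[(iii)] $\|\Id+\omega T\|=\|\Id+T\|$ for every operator $T$ on $X$
which fixes no copy of $\ell_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$ is Lemma~\ref{lem:criterion}, and
$(iii)\Rightarrow(i)$ is obvious.

$(i)\Rightarrow(ii)$. Choose $f_1,\dots,f_n\in B_{X^*}$ such that each
$f\in B_{X^*}$ is within $\eps/2$ of some $f_j$ at both $y$ and $u$. By
Proposition~\ref{prop:matrix}, every neighbourhood of $y$ contains a
point $z$ for which there are $g_j\in B_{X^*}$ with
\[
|g_j(u)-f_j(u)|<\eps/2,\qquad|g_j(z)-\omega f_j(y)|<\eps/2.
\]
Testing on the $g_j$ shows that such a $z$ satisfies
\eqref{eq:criterion}. Mazur's theorem now provides $Z$.

$(i)\Rightarrow(iii)$. By Remark~\ref{rem:onesided}, it is enough to
prove that $T$ fixes a copy of $\ell_1$ whenever
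$\|\Id+\omega T\|<\|\Id+T\|$. In that case there are $y\in B_X$,
$f\in B_{X^*}$ and $\delta>0$ such that, with $r=\re f(Ty)$,
\begin{equation}\label{eq:gap}
\|\overline\omega\,\Id+T\|<\re f(y)+r-3\delta.
\end{equation}
We construct $z_k\in B_X$ and $f_s\in B_{X^*}$, for $s\in\{0,1\}^k$,
starting from $f_\emptyset=f$, so that
\begin{equation}\label{eq:tree}
\begin{gathered}
|f_s(y)-f(y)|<\delta,\qquad\re f_s(Ty)>r-\delta,\\
\re f_s(Tz_l)>r-\delta\ \text{ if }s_l=0,\qquad
\re f_s(Tz_l)<r-2\delta\ \text{ if }s_l=1.
\end{gathered}
\end{equation}
Assume that this has been done up to length $k$. By
Proposition~\ref{prop:matrix} there are $z_{k+1}\in B_X$ and
$g_s\in B_{X^*}$, for $s\in\{0,1\}^k$, such that
$\re f_s(Tz_{k+1})>r-\delta$, each $g_s$ satisfies the same inequalities
\eqref{eq:tree} as $f_s$, and
$|\overline\omega g_s(z_{k+1})-f(y)|<\delta$. Then \eqref{eq:gap} gives
$\re g_s(Tz_{k+1})<r-2\delta$. So we may put $f_{s0}=f_s$ and
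$f_{s1}=g_s$.

Weak$^*$ cluster points of the $f_s$ along infinite branches show that
$(Tz_k)$ has no weakly Cauchy subsequence. By (F3), a subsequence
$(Tz_{k_n})$ is equivalent to the basis of $\ell_1$. Then so is
$(z_{k_n})$, and $T$ is an isomorphism on its closed span.
\end{proof}

\begin{corollary}\label{cor:separable}
If $\omega\in G(X)$, every separable subspace of $X$ is contained in a
separable closed subspace $Y$ with $\omega\in G(Y)$.
\end{corollary}

\begin{proof}
Starting from the given subspace, choose increasing separable subspaces
$X_n$ and increasing countable dense sets $D_n\subset S_{X_n}$ so that
$X_{n+1}$ contains a set $Z$ as in Theorem~\ref{th:ell1}(ii) for all
$y,u\in D_n$ and all rational $\eps>0$. Lemma~\ref{lem:criterion}
applies to the closure $Y$ of $\bigcup_nX_n$.
\end{proof}

\section{Renormings with the Daugavet property}\label{sec:daugavet}

Proposition~\ref{prop:matrix} and Mazur's theorem approximate a vector
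by a convex combination of rotated vectors, each with its own rotated
functionals. They say nothing about the action of the functionals of one
term on the vector of another. Our key lemma confines this loss of
information to one summand out of $M$.

\begin{lemma}\label{lem:branch}
Let $I,J$ be finite sets and $(p_i)_{i\in I}$ a probability vector. Let
$y_i\in B_X$, $f_j\in B_{X^*}$ and $\omega_{ij}\in G(X)$ for $i\in I$,
$j\in J$. Let $E\subset X$ and $F\subset X^*$ be finite, $\delta>0$ and
$M\in\N$. Then there are a finite set $\Sigma$, vectors
$z^s_{ki}\in B_X$ and functionals $g^s_j\in B_{X^*}$, for $s\in\Sigma$
and $1\leq k\leq M$, with the following properties.
\begin{enumerate}
\item[(a)] The distance from $\sum_ip_iy_i$ to the convex hull of the
vectors $\frac1M\sum_{k,i}p_iz^s_{ki}$, $s\in\Sigma$, is less than
$\delta$.
\item[(b)] $|\phi(z^s_{ki}-y_i)|<\delta$ for $\phi\in F$, and
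$|(g^s_j-f_j)(e)|<\delta$ for $e\in E$.
\item[(c)] For all $s,t\in\Sigma$ there is $c\in\{0,\dots,M\}$, equal to
$M$ if $s=t$, such that for all $i$ and $j$
\begin{align*}
|g^t_j(z^s_{ki})-\omega_{ij}f_j(y_i)|&<\delta\quad\text{if }k\leq c,\\
|g^t_j(z^s_{ki})-f_j(y_i)|&<\delta\quad\text{if }k\geq c+2.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We grow a finite tree of height $M$ in steps $m=1,2,\dots$, with
tolerances $\delta_m=2^{-m}\delta$. Each node $r$ carries functionals
$(g^r_j)$, and each node other than the root also carries vectors
$(z^r_i)$. The root has height $0$ and carries $(f_j)$.

At step $m$ we take a childless node $r$ of least height, provided that
this height is less than $M$. Let $E_m$ consist of $E$, the $y_i$ and
all the vectors carried by existing nodes. Let $F_m$ consist of $F$ and
all the functionals carried by existing nodes. Call a pair of families
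$(z_i)$ in $B_X$ and $(g_j)$ in $B_{X^*}$ \emph{admissible} if
\begin{gather*}
|\phi(z_i-y_i)|<\delta_m\quad(\phi\in F_m),\qquad
|(g_j-g_j^r)(e)|<\delta_m\quad(e\in E_m),\\
|g_j(z_i)-\omega_{ij}g^r_j(y_i)|<\delta_m.
\end{gather*}
By Proposition~\ref{prop:matrix}, $\sum_ip_iy_i$ is in the weak closure
of the set of vectors $\sum_ip_iz_i$ given by admissible pairs. Hence it
is at distance less than $\delta$ from a convex combination of finitely
many of them. We give $r$ one child for each of these pairs. The process
stops after finitely many steps.

Let $\Sigma$ be the set of nodes of height $M$. For $s\in\Sigma$, let
$(z^s_{ki})_i$ be the vectors carried by the node of height $k$ on the
branch leading to $s$. To get (a), weight each $s$ by the product of the
convex coefficients along its branch. Property (b) holds because
$\sum_m\delta_m\leq\delta$.

For (c), fix $t\in\Sigma$ and a node $r$ created at step $m$. Let $t'$
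be the last node of the branch of $t$ which exists after step $m$. The
later nodes of that branch are created at distinct later steps, so
\[
|g^t_j(z^r_i)-g^{t'}_j(z^r_i)|\leq\sum_{l>m}\delta_l.
\]
Also, $|g^v_j(y_i)-f_j(y_i)|\leq\sum_{l<m}\delta_l$ for every node $v$
which exists before step $m$. If $r$ lies on the branch of $t$, then
$t'=r$, and the third admissibility condition gives
\[
|g^t_j(z^r_i)-\omega_{ij}f_j(y_i)|<\delta.
\]
If the parent of $r$ does not lie on that branch, then $t'$ exists
before step $m$. So $g^{t'}_j\in F_m$, and the first condition gives
\[
|g^t_j(z^r_i)-f_j(y_i)|<\delta.
\]
Thus (c) holds with $c$ equal to the height of the last common node of
the branches of $s$ and $t$.
\end{proof}

\begin{theorem}\label{th:daugavet}
Let $X$ be a separable real or complex Banach space with
$G(X)\neq\{1\}$. Then there is a norm $\nn{\cdot}$ on $X$ with the
Daugavet property such that
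\[
\tfrac1{13}\|u\|\leq\nn{u}\leq13\|u\|\qquad(u\in X).
\]
\end{theorem}

We need some terminology for the proof. Fix a finite subgroup
$A\neq\{1\}$ of $G(X)$, and put
\[
\nu(w)=\max_{\omega\in A}\re\omega w\qquad(w\in\K).
\]
This function is $A$-invariant and $1$-Lipschitz. Since the elements of
$A$ add up to $0$, it satisfies $\nu(w)\geq\max\{\re w,0\}$.

A \emph{packet} in $X$ is a finite family $\by=(p_i,y_i)_i$, where
$(p_i)$ is a probability vector and $y_i\in B_X$. Its \emph{entries} are
the $y_i$ and its \emph{mean} is $\overline\by=\sum_ip_iy_i$. Packets
$\bff=(q_j,f_j)_j$ in $X^*$ are defined in the same way. The
\emph{strength} of a pair of packets is
\[
\sigma(\by,\bff)=\min_{\xi\in\T}\ \sum_{i,j}p_iq_j\,
\nu\bigl(\xi f_j(y_i)\bigr).
\]
It does not change if we \emph{rotate} $\by$, multiplying all its
entries by one unimodular scalar. Nor does it change if we \emph{refine}
$\by$, splitting entries into several copies which share the weight. A
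\emph{mixture} of packets is their disjoint union, with the weights
multiplied by convex coefficients. The strength of a mixture against
$\bff$ is at least the least strength of its constituents against
$\bff$.

\begin{remark}\label{rem:target}
{\slshape If $|\tau|\leq\sigma(\by,\bff)$ then, after refining $\by$,
there are $\omega_{ij}\in A$ with
$\tau=\sum_{i,j}p_iq_j\omega_{ij}f_j(y_i)$.\ } Indeed, the sum in the
definition of $\sigma$ is the support function of the convex set
$\sum_{i,j}p_iq_j\conv\bigl(Af_j(y_i)\bigr)$, so this set contains
$\tau$. Hence there are probabilities $\pi_{ij}$ on $A$ such that
\[
\tau=\sum_{i,j}p_iq_j\sum_{\omega\in A}\pi_{ij}(\omega)\,\omega f_j(y_i).
\]
Split $y_i$ into one copy for each family $(\omega_j)_j$ in $A$, with
weight $p_i\prod_j\pi_{ij}(\omega_j)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:daugavet}]
Take $y_0\in S_X$ and $f_0\in S_{X^*}$ with $f_0(y_0)=1$. Let $\bff_0$
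give equal weights to $\pm f_0$. Let $\by_0$ give equal weights to
$\pm y_0$ in the real case, and to $\pm y_0,\pm iy_0$ in the complex
case. Both means are $0$, and $\sigma(\by_0,\bff_0)\geq1/4$.

A \emph{configuration} consists of a finite set of pairs $(x,\by)$,
where $x\in X$ and $\by$ is a packet in $X$, and a finite set of pairs
$(\phi,\bff)$, where $\phi\in X^*$ and $\bff$ is a packet in $X^*$. We
require that it contain $(0,\by_0)$ and $(0,\bff_0)$, and that any
$(x,\by)$ and $(\phi,\bff)$ in it satisfy
\begin{enumerate}
\item[(C1)] $\|x-12\overline\by\|\leq1$ and
$\|\phi-12\overline\bff\|\leq1$;
\item[(C2)] $|\phi(x)|<1$;
\item[(C3)] $\sigma(\by,\bff)>1/5$.
\end{enumerate}
We call the $x$'s and $\phi$'s the vectors and functionals of the
configuration. The pairs $(0,\by_0)$ and $(0,\bff_0)$ alone form a
configuration. We describe two ways of enlarging a given one.

\smallskip
\noindent\emph{Norming. Given $u\neq0$ and $0<\eps<1$, there is a larger
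configuration with a vector $x$, which is a positive multiple of $u$,
and a functional $\phi$ such that $|\phi(x)|>1-\eps$.}

Let
\[
C=12\aconv\{\overline\by\}+B_X,
\]
where $\by$ runs over the packets in $X$ of the configuration, and let
$p_C$ be the Minkowski functional of $C$. By (C1), all the vectors of
the configuration lie in $C$. Let $p$ be the maximum of $p_C(u)$ and the
numbers $|\phi(u)|$, for $\phi$ in the configuration. Choose $0<r<1$
with $r^2>1-\eps$, and put $x=ru/p$.

Since $x\in C$, we have $\|x-12\overline\by\|\leq1$ for a mixture $\by$
of rotations of packets of the configuration; here $\by_0$ takes up any
unused weight. We add the pair $(x,\by)$, and (C1)--(C3) are preserved.
If $p=|\phi(u)|$ for some $\phi$ in the configuration, we are done.
Otherwise, the Hahn--Banach theorem gives $\psi\in X^*$ with
$|\psi|\leq p_C$ and $\psi(u)=p$. Then $\|\psi\|\leq1$ and $|\psi|\leq1$
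on $C$. So we may also add $(r\psi,\bff_0)$, and $r\psi(x)=r^2$.

\smallskip
\noindent\emph{Splitting. Given vectors $x,e$ and a functional $\phi$ of
the configuration, and $\eps>0$, there is a larger configuration with
vectors $x_s$ and functionals $\phi_s$, $s\in\Sigma$, such that}
\begin{equation}\label{eq:split}
\dist\bigl(x,\conv\{x_s\}\bigr)<\eps,\qquad
|\phi_s(x_s+e)-2\phi(e)|<\eps.
\end{equation}

Let $\by$ and $\bff$ be the packets attached to $x$ and $\phi$, and
write $x=12\overline\by+b$ and $\phi=12\overline\bff+b^*$. Then
\[
\phi(x)=144\,\overline\bff(\overline\by)+\kappa,\qquad
\kappa=12\overline\bff(b)+12b^*(\overline\by)+b^*(b),
\]
and $|\kappa|\leq25$. The number $\tau=(\phi(e)-\kappa)/144$ satisfies
$|\tau|\leq26/144<1/5$. So (C3) and Remark~\ref{rem:target} give a
refinement of $\by$ and scalars $\omega_{ij}\in A$ which realize $\tau$.

We apply Lemma~\ref{lem:branch} to these data. We let $E$ consist of
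$b$, the vectors of the configuration and the entries of their packets.
We let $F$ consist of $b^*$, the functionals of the configuration and
the entries of their packets. Put
\[
\bz_s=(p_i/M,z^s_{ki})_{k,i},\quad\bg_s=(q_j,g^s_j)_j,\quad
x_s=12\overline\bz_s+b,\quad\phi_s=12\overline\bg_s+b^*.
\]
We claim that all the pairs $(x_s,\bz_s)$ and $(\phi_s,\bg_s)$ can be
added if $\delta$ and $1/M$ are small enough. Condition (C1) is clear.
For old pairs $(x',\by')$ and $(\phi',\bff')$, property (b) gives
\begin{gather*}
|\phi'(x_s)-\phi'(x)|<12\delta,\qquad
|\phi_s(x')-\phi(x')|<12\delta,\\
\sigma(\bz_s,\bff')\geq\sigma(\by,\bff')-\delta,\qquad
\sigma(\by',\bg_s)\geq\sigma(\by',\bff)-\delta.
\end{gather*}
For two new pairs, take $c$ as in property (c). Apart from the block
$k=c+1$, which has weight at most $1/M$, the value $g^t_j(z^s_{ki})$ is
within $\delta$ of an element of $Af_j(y_i)$. As $\nu\geq0$, it follows
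that
\[
\sigma(\bz_s,\bg_t)\geq(1-1/M)\,\sigma(\by,\bff)-\delta.
\]
Moreover, $\overline\bg_t(\overline\bz_s)$ is within $\delta+2/M$ of
$\frac cM\tau+(1-\frac cM)\overline\bff(\overline\by)$. Together with
(b), this yields
\begin{equation}\label{eq:segment}
\Bigl|\phi_t(x_s)-\Bigl(\frac cM\,\phi(e)
+\Bigl(1-\frac cM\Bigr)\phi(x)\Bigr)\Bigr|
\leq144\Bigl(\delta+\frac2M\Bigr)+24\delta.
\end{equation}
The segment from $\phi(x)$ to $\phi(e)$ is a compact subset of the open
unit ball of $\K$, and the old configuration involves finitely many
strict inequalities. So (C2) and (C3) hold for small $\delta$ and $1/M$,
which proves the claim. Finally, \eqref{eq:split} follows from (a), from
\eqref{eq:segment} with $s=t$ and $c=M$, and from
$|\phi_s(e)-\phi(e)|<12\delta$.

\smallskip
Fix a countable dense set $D\subset X\setminus\{0\}$. By a diagonal
enumeration we obtain an increasing sequence of configurations in which,
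for every rational $0<\eps<1$, the norming step is carried out for every
$u\in D$ and the splitting step for every triple $(x,e,\phi)$ that ever
appears. Let $V$ and $W$ be the sets of all the vectors and all the
functionals of these configurations, and define
\[
\nn{u}=\sup_{\phi\in W}|\phi(u)|\qquad(u\in X).
\]
By (C1), the elements of $V$ and $W$ have original norm at most $13$, so
$\nn{u}\leq13\|u\|$. By (C2), $\nn{x}\leq1$ for $x\in V$. Each $u\in D$
has positive multiples $x\in V$ with $\nn{x}$ arbitrarily close to $1$.
This shows that $\nn{u}\geq\|u\|/13$ on $D$, hence on $X$. It also shows
that the closure of $V$ contains the new unit sphere.

It remains to check the Daugavet equation. By convexity of
$t\mapsto\nn{\Id+tT}$, it suffices to consider $T=\psi\otimes e_0$ with
$\nn{\psi}=\nn{e_0}=1$. Given $0<\eps<1$, choose $e,x\in V$ and
$\phi\in W$ with
\[
\nn{e-e_0}<\eps,\qquad|\phi(e)|>1-\eps,\qquad\re\psi(x)>1-\eps.
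\]
By \eqref{eq:split}, with a sufficiently small tolerance, there is
$x_s\in V$ with $\re\psi(x_s)>1-\eps$ and $\nn{x_s+e}>2-2\eps$. Since
$|\psi(x_s)|\leq1$, we have $|\psi(x_s)-1|\leq\sqrt{2\eps}$. Therefore
\[
\nn{\Id+T}\geq\nn{x_s+\psi(x_s)e_0}>2-3\eps-\sqrt{2\eps}.\qedhere
\]
\end{proof}

\section{Renormings with a prescribed group}\label{sec:groups}

We now go in the opposite direction, and show that an arbitrarily small
change of the norm reduces $G(X)$ to any given closed subgroup.

Let $K\subset X^*$ be convex and weak$^*$ compact, with $0\in K$. For
$y\in X$ and $\zeta\in\T$ we write
\[
K(y)=\{\phi(y):\phi\in K\},\qquad
h_y(\zeta)=\max_{\phi\in K}\re\zeta\phi(y),
\]
and we define
\[
\|y\|_K=\|h_y\|_{L_2(\T)},
\]
where $\T$ has its normalized Haar measure. The functions $h_y$ are
non-negative and depend sublinearly on $y$, and the measure is rotation
invariant. So $\|\cdot\|_K$ is a seminorm over $\K$. The strict
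convexity of $L_2(\T)$ gives an upper bound for its group.

\begin{lemma}\label{lem:upper}
Suppose that $\|\cdot\|_K$ is an equivalent norm on $X$. Let $x_0\in X$
and $f_0\in X^*$ satisfy $f_0(x_0)=1$, put $\Delta=K(x_0)$, and assume
that $\lambda f_0\in K$ for all $\lambda\in\Delta$. Then
$\xi\Delta=\Delta$ for every $\xi\in G(X,\|\cdot\|_K)$.
\end{lemma}

\begin{proof}
Let $P=f_0\otimes x_0$. Since $K(y)\supset f_0(y)\Delta=K(Py)$, we have
$h_y\geq h_{Py}\geq0$. So $P$ is a norm-one projection, and
$\|\Id+\xi P\|_K=\|\Id+P\|_K=2$. Take vectors $y_k$ with
$\|y_k\|_K=\|x_0\|_K$, $t_k=f_0(y_k)\geq0$ and
\[
\|y_k+\xi t_kx_0\|_K\longrightarrow2\|x_0\|_K.
\]
Then $t_k\leq1$ and $t_k\to1$. From $h_{y_k}\geq t_kh_{x_0}\geq0$ we get
\[
\|h_{y_k}-t_kh_{x_0}\|_2^2\leq\|h_{y_k}\|_2^2-t_k^2\|h_{x_0}\|_2^2
\longrightarrow0.
\]
As $h_{y_k+\xi t_kx_0}\leq h_{y_k}+t_kh_{\xi x_0}$, it follows that
$\|h_{x_0}+h_{\xi x_0}\|_2\geq2\|h_{x_0}\|_2$. The two summands have the
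same norm, so they coincide. They are the support functions of $\Delta$
and $\xi\Delta$.
\end{proof}

\begin{theorem}\label{th:groups}
Let $X$ be a separable Banach space, $A$ a closed subgroup of $G(X)$ and
$0<\rho<1$. Then there is a norm on $X$, lying between $\rho\|\cdot\|$
and $\|\cdot\|$, whose group is exactly $A$.
\end{theorem}

\begin{proof}
If $A=\T$ we keep the given norm, so we may assume that $A$ is finite.
Take $x_0\in S_X$ and $f_0\in S_{X^*}$ with $f_0(x_0)=1$. Let
$\Delta=\conv(A\cup\rho\D)$, and note that $\Delta\cap\T=A$.

We construct decreasing sets $K_n\subset B_{X^*}$ and increasing finite
sets $W_n\subset K_n$. Each $K_n$ is defined inside $B_{X^*}$ by
finitely many conditions $\phi(x)\in\Delta_x$, where $x\in B_X$ and
$\Delta_x$ is a compact, convex, $A$-invariant set containing $\rho\D$.
In particular, $K_n$ is weak$^*$ compact, convex and $A$-invariant, and
it contains $\rho B_{X^*}$. We start with
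\[
K_0=\{\phi\in B_{X^*}:\phi(x_0)\in\Delta\},\qquad W_0=\{f_0\}.
\]

Fix a countable dense set $D\subset S_X$ and enumerate the quadruples
$(y,u,\omega,\eps)$ with $y,u\in D$, $\omega\in A$ and $0<\eps<1$
rational. Consider the $n$-th quadruple. Choose a finite set
$\{\phi_j\}\subset K_n$, containing $W_n$, such that every $\phi\in K_n$
is within $\eps$ of some $\phi_j$ at both $y$ and $u$. We apply
Lemma~\ref{lem:branch} to the single vector $y$ and the functionals
$f_j=(1-\eps)\phi_j$, with all the scalars equal to $\omega$. We take
$F=\{\phi_j\}$, we let $E$ consist of $u$ and the vectors which define
$K_n$, and we require $\delta+2/M<\rho\eps$. Put
$z_s=\frac1M\sum_kz^s_k$.

Since $(1-\eps)\Delta_x+\rho\eps\D\subset\Delta_x$, property (b) shows
that all the $g^t_j$ belong to $K_n$. It also shows that $\phi_j(z_s)$
is within $\eps$ of $\phi_j(y)$. By (c), $g^t_j(z_s)$ is within $\eps$
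of the segment from $f_j(y)$ to $\omega f_j(y)$, which lies in $K_n(y)$.
Hence
\[
K_{n+1}=\{\phi\in K_n:\phi(z_s)\in K_n(y)+\eps\D\text{ for all }s\}
\]
contains the set $W_{n+1}$ of all the $\phi_j$ and $g^t_j$. The new
conditions have the required form, because $\|y\|=1$ gives
$K_n(y)\supset\rho\D$.

Let $K=\bigcap_nK_n$. It contains $\rho B_{X^*}$ and all the $W_n$, so
$\rho\|\cdot\|\leq\|\cdot\|_K\leq\|\cdot\|$. It also contains
$\Delta f_0$, and $K(x_0)=\Delta$. By Lemma~\ref{lem:upper}, the group
of $\|\cdot\|_K$ is contained in $A$.

For the other inclusion, return to the $n$-th quadruple. As the $\phi_j$
belong to $K$, we have $K(z_s)\subset K(y)+2\eps\D$, and so
$\|z_s\|_K\leq\|y\|_K+2\eps$. For each $\phi\in K$ there is $j$ such
that the functional $g^s_j\in K$ satisfies
\[
|g^s_j(u)-\phi(u)|\leq3\eps,\qquad
|g^s_j(z_s)-\omega\phi(y)|\leq3\eps.
\]
Thus $h_{y+\lambda u}\leq h_{\overline\omega z_s+\lambda u}
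+3\eps(1+|\lambda|)$ for every scalar $\lambda$, and therefore
\[
\|z_s+\omega\lambda u\|_K\geq\|y+\lambda u\|_K-3\eps(1+|\lambda|).
\]
By (a), $y$ is within $\eps$ of $\conv\{z_s\}$. Now
Lemma~\ref{lem:criterion} gives $\omega\in G(X,\|\cdot\|_K)$.
\end{proof}

On $C[0,1]$ a suitable set $K$ can be written down. The verification
adapts the argument with bump functions used in \cite[\S4]{KMM}.

\begin{example}
{\slshape Let $A$ be the group of $n$-th roots of unity, $n\geq2$. On
the complex space $C[0,1]$, the formula
\[
\|y\|_K^2=\int_\T\Bigl(\max_{t\in[0,1],\ \omega\in A}
\re\zeta\omega y(t)\Bigr)^2\,d\zeta
\]
defines an equivalent norm whose group is exactly $A$.}
\end{example}

\begin{proof}
Here $K$ is the weak$^*$ closed convex hull of the functionals
$\omega\delta_t$, and
$\|\mathbf1\|_K\|y\|_\infty\leq\|y\|_K\leq\|y\|_\infty$.
Lemma~\ref{lem:upper}, with $x_0=\mathbf1$ and $f_0=\delta_0$, shows
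that the group is contained in $A$. Conversely, fix $\omega\in A$,
$T=\mu\otimes u$, $y\in C[0,1]$ and $\eps>0$. Choose a finite set
$F\subset[0,1]$ containing no atom of $\mu$, on which the values of
$y+Ty$ are $\eps$-dense in its range. Choose a continuous
$\varphi:[0,1]\to[0,1]$, equal to $1$ on $F$, with
$\int\varphi\,d|\mu|$ so small that $z=(1-\varphi+\omega\varphi)y$
satisfies $\|Tz-Ty\|_\infty<\eps$. Then $h_z\leq h_y$. On $F$ we have
$z+\omega Tz=\omega(y+Tz)$, so $h_{z+\omega Tz}\geq h_{y+Ty}-2\eps$.
Hence $\|\Id+\omega T\|_K\geq\|\Id+T\|_K$, and
Remark~\ref{rem:onesided} applies.
\end{proof}

\section{Norm equalities up to isomorphism}\label{sec:consequences}

A space with the Daugavet property has group $\T$. So
Theorems~\ref{th:daugavet} and~\ref{th:groups} together give our main
result.

\begin{theorem}\label{th:main}
For a separable real or complex Banach space $X$, the following are
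equivalent:
\begin{enumerate}
\item[(i)] There are an equivalent norm on $X$ and
$\omega\in\T\setminus\{1\}$ such that $\|\Id+\omega T\|=\|\Id+T\|$ for
every rank-one operator $T$.
\item[(ii)] $X$ has an equivalent norm with the Daugavet property.
\item[(iii)] Every closed subgroup of $\T$ is the group of some
equivalent norm on $X$.
\end{enumerate}
\end{theorem}

The obstructions which pass to superspaces do not need separability.

\begin{corollary}
Let $X$ be any Banach space with $G(X)\neq\{1\}$. Then every separable
subspace of $X$ is contained in a separable subspace isomorphic to a
space with the Daugavet property. In particular, $X$ contains $\ell_1$,
is not strongly regular, and does not embed into an unconditional sum of
Banach spaces without copies of $\ell_1$.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:separable} and
Theorem~\ref{th:daugavet}. The other three hold for spaces with the
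Daugavet property \cite{KSSW,Shv}, and they pass to isomorphic copies
and to superspaces.
\end{proof}

Next, we complete the classification of \cite{KMM} at the isomorphic
level.

\begin{corollary}
Let $X$ be a separable Banach space with $\dim X\geq2$, and let
$g:\K\to\K$ be a non-constant entire function. Suppose that one of the
following equalities holds for all rank-one operators $T$ on $X$:
\begin{enumerate}
\item[(a)] $\|g(T)\|=f(\|T\|)$, where $f$ is arbitrary and $g$ is not of
the form $g(\zeta)=b\zeta$;
\item[(b)] $\|\Id+g(T)\|=f(\|g(T)\|)$, where $f$ is continuous and, in
the real case, $g$ is surjective.
\end{enumerate}
Then $X$ is isomorphic to a space with the Daugavet property.
\end{corollary}

\begin{proof}
By \cite[\S3 and \S4]{KMM}, either $X$ has the Daugavet property or
$G(X)\neq\{1\}$. Now apply Theorem~\ref{th:daugavet}.
\end{proof}

For real spaces, the same conclusion holds for linear relations with any
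number of terms.

\begin{prop}\label{prop:linear}
Let $X$ be a real Banach space. Let $\lambda_1,\dots,\lambda_n$ be
distinct non-zero reals, let $a_1,\dots,a_n$ be non-zero reals, where
$n\geq1$, and let $b,c\in\R$. Suppose that
\[
\sum_{k=1}^na_k\,\|\Id+\lambda_kT\|=b\,\|T\|+c
\]
for every rank-one operator $T$. Then $-1\in G(X)$. Hence, if $X$ is
separable, it is isomorphic to a space with the Daugavet property.
\end{prop}

\begin{proof}
Fix a rank-one operator $T$ of norm one and put
\[
\psi(t)=\|\Id+tT\|-1-|t|\qquad(t\in\R),
\]
so that $-2\min\{1,|t|\}\leq\psi(t)\leq0$. The hypothesis, applied to
$tT$, says that $\sum_ka_k\psi(\lambda_kt)$ is an affine function of
$|t|$. It is bounded and vanishes at $0$, so it is identically zero.

For $\theta=\pm1$ let $\psi_\theta(t)=\psi(t)+\theta\psi(-t)$. Put
$\theta_k=1$ if $\lambda_k>0$, and $\theta_k=\theta$ otherwise. The
continuous integrable function $v(s)=e^{-s/2}\psi_\theta(e^s)$ satisfies
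\[
\sum_ka_k\theta_k|\lambda_k|^{1/2}\,v(s+\log|\lambda_k|)=0
\qquad(s\in\R).
\]
So its Fourier transform vanishes wherever
\[
Q_\theta(r)=\sum_ka_k\theta_k|\lambda_k|^{1/2+ir}
\]
does not. If $Q_\theta$ is not identically zero, its zeros are isolated,
and it follows that $\psi_\theta=0$. The functions $Q_1$ and $Q_{-1}$
cannot both vanish identically, since their sum and difference isolate
the terms with $\lambda_k>0$ and with $\lambda_k<0$. If $\psi_1=0$, then
$\psi=0$ because $\psi\leq0$. If $\psi_{-1}=0$, then $\psi$ is even. In
both cases $\|\Id-tT\|=\|\Id+tT\|$ for all $t$.
\end{proof}

\begin{remark}
Two questions remain open. The first is whether a non-separable space
with non-trivial group must have an equivalent norm with the Daugavet
property. The construction of section~\ref{sec:daugavet} controls only
finitely many vectors and functionals at each step, so it does not cover
this case. The second is whether Proposition~\ref{prop:linear} has a
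complex analogue, that is, whether every non-trivial linear relation
between the norms $\|\Id+\lambda_kT\|$, with $\lambda_k\in\C$, forces
$G(X)\neq\{1\}$.
\end{remark}

\end{document}
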